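# Vortex sheets as prequantizable coadjoint orbits: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gay-Balmaz and Vizman proved that closed vortex sheets in $\mathbb R^3$ of fixed type and enclosed volume form coadjoint orbits of the group of volume preserving diffeomorphisms. Under the Onsager–Feynman condition they also constructed a prequantum bundle and a character. We give a short self-contained proof of all three statements, each resting on one explicit formula. The prequantization and the character are obtained in every genus, and the vorticity density may have zeros.

## 1. The theorem

Let $\mu=d\nu$ be the Euclidean volume form on $\mathbb R^3$. Let $G$ be the identity component of the group of compactly supported volume preserving diffeomorphisms. Its Lie algebra $\mathfrak g$ consists of the compactly supported divergence free vector fields. Each $u\in\mathfrak g$ has a *potential* $\alpha_u$, a 1-form with $d\alpha_u=i_u\mu$, unique up to an exact form.

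The coadjoint action, its derivative, and the Kirillov–Kostant–Souriau form are
$$\langle\varphi\cdot m,v\rangle=\langle m,\varphi^*v\rangle,\qquad \langle u\cdot m,v\rangle=\langle m,[u,v]\rangle,\qquad \omega_{\rm KKS}(u\cdot m,v\cdot m)=\langle m,[v,u]\rangle .$$
Here $[\,,]$ is the bracket of vector fields, which is minus the Lie algebra bracket.

Fix a closed connected oriented surface $S$, a closed 1-form $\beta$ on $S$ with finitely many zeros, and $a>0$. Let $\mathcal E$ be the space of embeddings $f:S\to\mathbb R^3$ with $\int_Sf^*\nu=a$. Its tangent vectors at $f$ are the maps $X:S\to\mathbb R^3$ of zero flux, $\int_S\mu(X,df\,\cdot,df\,\cdot)=0$. It carries the 2-form
$$\omega(X,Y)=\int_S\mu(X,Y,df\,\cdot)\wedge\beta .$$

A *vortex sheet* is a pair $[f]=(\Sigma,\beta_\Sigma)=(f(S),f_*\beta)$ with $f\in\mathcal E$. Since $a>0$, the orientation given by $f$ is that of $\Sigma$ as the boundary of the region it encloses. Let $\mathcal M$ be the space of vortex sheets, written $\operatorname{Gr}_a^{S,\beta}$ in [1]. Define
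$$J:\mathcal M\to\mathfrak g^*,\qquad \langle J(\Sigma,\beta_\Sigma),u\rangle=\int_\Sigma\alpha_u\wedge\beta_\Sigma .$$
By Stokes' theorem this does not depend on the potential. Put $\mathbb T=\mathbb R/2\pi\mathbb Z$.

**Theorem.**

**(A)** *The map $J$ sends each connected component of $\mathcal M$ bijectively onto a coadjoint orbit of $G$. The form $\omega$ descends to a symplectic form $\Omega$ on $\mathcal M$, with equivariant momentum map $J$, and $J^*\omega_{\rm KKS}=\Omega$.*

*Assume in addition the Onsager–Feynman condition*
$$a\oint_\Gamma\beta\in2\pi\mathbb Z\quad\text{for every loop }\Gamma\text{ in }S.\tag{OF}$$

**(B)** *There is a principal $\mathbb T$-bundle $\mathcal P\to\mathcal M$ with a connection $\Theta$ of curvature $\Omega$.*

**(C)** *Let $m=J(\Sigma,\beta_\Sigma)$ and*
$$H=\{\varphi\in G:\ \varphi(\Sigma)=\Sigma,\ \ \varphi^*\beta_\Sigma-\beta_\Sigma\text{ is exact}\}.$$
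*Then $H$ is a polarization group: it contains the stabilizer of $m$, and its Lie algebra $\mathfrak h=\{u\in\mathfrak g: u\text{ tangent to }\Sigma\}$ satisfies $m|_{[\mathfrak h,\mathfrak h]}=0$. It also contains the identity component $H_0$ of the group preserving $\Sigma$. There is a smooth character $\chi:H\to\mathbb T$ with derivative $m|_{\mathfrak h}$.*

Connectedness of $S$ is implicit in [1, §2], where a 2-form of integral zero is taken to be exact. It is needed, since otherwise two components could trade volume.

**Conventions.** In [1], $\mathcal M$ is formally the quotient manifold of $\mathcal E$ by reparametrizations preserving $\beta$ and the orientation. We make this precise in the usual diffeological way.

- $\mathcal M$ has the quotient topology. Its tangent space is $T_f\mathcal E$ modulo the *vertical* vectors $df(w)$ with $L_w\beta=0$.
- A smooth family $(f_p)_{p\in U}$ in $\mathcal E$, with $U\subset\mathbb R^k$ open, is one for which $F(p,x)=f_p(x)$ is smooth. A family in $\mathcal M$ is smooth if it lifts locally to such a family.
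- A form descends if its pullback by a smooth family depends only on the projected family.

For a form $\eta$ on $U\times S$, the *fibre integral* $\int_S\eta$ is the form $(v_1,\dots,v_j)\mapsto\int_S\eta(v_1,\dots,v_j,\cdot,\cdot)$ on $U$. It commutes with $d$ by Stokes' theorem. It is unchanged by orientation preserving changes of variables $(p,x)\mapsto(p,\psi_p(x))$. The pullback of $\omega$ by a family $F$ is $\int_SF^*\mu\wedge\beta$, so $\omega$ is closed.

Beyond calculus on manifolds we use one textbook fact. *On a closed connected oriented surface, a 2-form $\sigma$ of integral zero has a primitive, which can be chosen smoothly in parameters.* One may take $d^*\Delta^{-1}\sigma$ for a fixed metric [12, Ch. 6].

## 2. Previous work and what is new

Marsden and Weinstein [3] treated vortex filaments as coadjoint orbits. Goldin, Menikoff and Sharp [4] found the condition (OF) and the polarization for open sheets. Khesin [5] identified $\omega$ as the orbit form for vortex sheets.

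The theorem is due to Gay-Balmaz and Vizman [1]. Part (A) is their Theorem 2.8. Parts (B) and (C) contain their Theorem 4.3, Lemma 5.1 and Theorem 5.4. Their two theorems assume that $S$ is a torus and that $\beta$ has no zeros and has period group $\ell\mathbb Z$, so that (OF) reads $a\ell\in2\pi\mathbb Z$. Their character is defined on $H_0$.

I know of no later simplification. The journal paper [2] extends the orbit description to general manifolds; my numbering and comparison refer to the arXiv text [1]. The 2026 treatment of the planar case [6] follows the scheme of [1]. The 2026 survey [7] defines the space of sheets to be an orbit and states the formula for its symplectic form.

What is new here is the proof, compared with that of [1] in the table.

| | Proof in [1] | Proof here |
|---|---|---|
| (A) | Two extension lemmas (2.5, 2.6); computation of $\ker\omega$ and reduction (2.1); momentum map by hat calculus (2.3); a quoted orbit criterion (2.4) | One extension formula, (1). The symplectic statements are read off from the injective equivariant map $J$. |
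| (B) | Flux homomorphism; an auxiliary Grassmannian; descent and normalization of a 1-form (4.1, 4.2); quotient by a finite group | One bundle and one integral, (4), which is visibly independent of parametrization. |
| (C) | Universal cover of $H_0$; spanning chains for vortex lines and the 3-chains they sweep out; independence of choices; a degree argument on $\pi_1(H_0)$ (5.2–5.4) | One path-free formula, (6), and Stokes' theorem. |

Vortex lines never enter the proof. This is why (B) and (C) hold in every genus and with zeros. No isotopy is chosen in defining $\chi$, so it is defined on the whole stabilizer, connected or not.

Several ingredients are borrowed. Formula (1) merges the two extension lemmas of [1], and the injectivity argument is theirs. Identity (3) is classical [3, 5]. Fibre integration over families of submanifolds is used in [8, 9], and circle-valued primitives in [1]; compare the phase functions for filaments in [10]. Formula (6) extends an expression that [1, Prop. 5.5] derives on the stabilizer after the character has been constructed. Its shape is that of the Cheeger–Simons product [11].

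## 3. Proof of (A)

**Step 1. Every $X\in T_f\mathcal E$ equals $u\circ f$ for some $u\in\mathfrak g$.**

Let $n$ be the unit normal. Use the collar coordinates $(x,s)\mapsto f(x)+s\,n(x)$, with $|s|<\varepsilon$. Along $s=0$ write
$$i_X\mu=\sigma+ds\wedge\gamma,\qquad \sigma\in\Omega^2(S),\quad\gamma\in\Omega^1(S).$$
Zero flux means $\int_S\sigma=0$, so $\sigma=d\lambda$. Choose $\rho\in C_c^\infty(-\varepsilon,\varepsilon)$ equal to $1$ near $0$, and define $u\in\mathfrak g$ by
$$i_u\mu=d\big(\rho(s)\,(\lambda+s\gamma)\big).\tag{1}$$
At $s=0$ the right side is $\sigma+ds\wedge\gamma$. Hence $u\circ f=X$.

**Step 2. The $G$-orbits in $\mathcal M$ are its connected components.**

Let $(f_t)_{0\le t\le1}$ be a smooth path in $\mathcal E$. Apply (1) to $X=\dot f_t$, with a single $\varepsilon$ and $\rho$, and with $\lambda$ smooth in $t$. This gives a smooth family $u_t\in\mathfrak g$, supported in a fixed compact set, with $\dot f_t=u_t\circ f_t$. By uniqueness for ODEs, its flow $\varphi_t\in G$ satisfies $\varphi_t\circ f_0=f_t$.

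Any $f_1\in\mathcal E$ close to $f_0$ is joined to it by such a path: take $(1-t)f_0+tf_1$ and dilate it to volume $a$. So the orbits are open in $\mathcal E$, and therefore in $\mathcal M$. They are connected because $G$ is. Thus they are the components.

**Step 3. $J$ is equivariant and injective.**

Equivariance is a change of variables, since $\varphi^*\alpha_u$ is a potential of $\varphi^*u$.

Every compactly supported 1-form is a potential. So $J(\Sigma,\beta_\Sigma)$ determines the functional $\alpha\mapsto\int_\Sigma\alpha\wedge\beta_\Sigma$ on such forms. Its support is $\Sigma$, because $\beta_\Sigma\ne0$ on a dense set. It then determines $\beta_\Sigma$, because every 1-form on $\Sigma$ is the restriction of some $\alpha$.

With Step 2, this proves the first sentence of (A). It also gives
$$\varphi\text{ fixes }m=J[f]\iff\varphi\text{ fixes the sheet }[f].\tag{2}$$

**Step 4. The symplectic form.**

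For $u,v\in\mathfrak g$, Cartan's formula gives $i_{[v,u]}\mu=L_vi_u\mu=d(i_vi_u\mu)$. Hence
$$\omega_{\rm KKS}(u\cdot m,v\cdot m)=\langle m,[v,u]\rangle=\int_\Sigma i_vi_u\mu\wedge\beta_\Sigma=\omega(u\circ f,v\circ f).\tag{3}$$
By equivariance, the derivative of $f\mapsto J[f]$ sends $u\circ f$ to $u\cdot m$. By Step 1, identity (3) therefore says that $\omega$ is the pullback of $\omega_{\rm KKS}$ by this map. The map factors through $\mathcal M$, so $\omega$ descends to the closed form $\Omega=J^*\omega_{\rm KKS}$. Read as $\omega(u\circ f,v\circ f)=\langle v\cdot m,u\rangle$, identity (3) is also the momentum map equation.

For nondegeneracy, let $u\circ f\in\ker\omega$, and let $\varphi_t$ be the flow of $u$. By (3),
$$\tfrac{d}{dt}\langle m,\varphi_t^*v\rangle=\langle m,[u,\varphi_t^*v]\rangle=0\qquad\text{for all }v\in\mathfrak g .$$
So $\varphi_t$ fixes $m$, and by (2) it fixes the sheet. Thus $u$ is tangent to $\Sigma$ and $L_u\beta_\Sigma=0$, which means that $u\circ f$ is vertical. ∎

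## 4. Proof of (B)

A *phase* of a sheet is a smooth map $B:\Sigma\to\mathbb T$ with $dB=a\beta_\Sigma$. Phases exist by (OF), and any two differ by a constant. Let $\mathcal P$ be the set of sheets with a phase, with $\mathbb T$ acting by adding constants. A family in $\mathcal P$ is smooth if locally its sheets are given by a smooth family $F$ and $\hat B(p,x)=B_p(F(p,x))$ is smooth.

Take a short segment crossing a given sheet once, transversally. It crosses every nearby sheet once, at a point depending smoothly on the sheet. Evaluating $B$ at this point is a local trivialization. So $\mathcal P\to\mathcal M$ is a principal $\mathbb T$-bundle.

On each smooth family define
$$\Theta=\frac1a\int_SF^*\nu\wedge d\hat B.\tag{4}$$
Another choice of $F$ is a change of variables in the fibre integral, so $\Theta$ is a 1-form on $\mathcal P$.

Fix $B_0:S\to\mathbb T$ with $dB_0=a\beta$. Then $\hat B(p,x)=B_0(x)+c(p)$ for a smooth $c:U\to\mathbb T$. Since $\int_Sf_p^*\nu=a$, we get
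$$\Theta=dc+\int_SF^*\nu\wedge\beta,\qquad d\Theta=\int_SF^*\mu\wedge\beta .$$
The group $\mathbb T$ acts by translating $c$, so the first formula shows that $\Theta$ is a connection. The second shows that its curvature is $\Omega$. ∎

## 5. Proof of (C)

Write $\beta$ for $\beta_\Sigma$, and fix a phase $B$.

The group $H$ contains the stabilizer by (2). It contains $H_0$ by homotopy invariance of cohomology, so its Lie algebra is $\mathfrak h$. By (3), $m$ vanishes on $[\mathfrak h,\mathfrak h]$, since $\mu$ vanishes on any three vectors tangent to $\Sigma$.

For $\varphi\in H$ choose $\tau\in\Omega^1(\mathbb R^3)$ and $h\in C^\infty(\Sigma,\mathbb R)$ with
$$\varphi^*\nu-\nu=d\tau,\qquad B\circ\varphi-B=ah \pmod{2\pi}.\tag{5}$$
The form $\tau$ exists by the Poincaré lemma. For $h$, take a primitive of $\varphi^*\beta-\beta$ and adjust its constant. The first equation gives $\int_\Sigma\varphi^*\nu=a$, so $\varphi$ preserves the orientation of $\Sigma$. Define
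$$\chi(\varphi)=\int_\Sigma\kappa_\varphi\pmod{2\pi},\qquad \kappa_\varphi=\tau\wedge\beta+h\,\varphi^*\nu.\tag{6}$$

*$\chi$ is well defined.* The form $\tau$ is unique up to an exact form, which does not change the integral. The function $h$ is unique up to a constant in $(2\pi/a)\mathbb Z$, which changes the integral by an element of $2\pi\mathbb Z$. In a smooth family, $\tau$ can be chosen smoothly by the Poincaré homotopy formula, and $h$ locally smoothly by lifting from $\mathbb T$ to $\mathbb R$. So $\chi$ is smooth.

*$\chi$ is a homomorphism.* Let $(\tau',h')$ satisfy (5) for $\psi\in H$. Then $(\psi^*\tau+\tau',\ \psi^*h+h')$ satisfies (5) for $\varphi\circ\psi$. On $\Sigma$,
$$\begin{aligned}\kappa_{\varphi\circ\psi}-\psi^*\kappa_\varphi-\kappa_\psi&=\psi^*\tau\wedge(\beta-\psi^*\beta)+h'\,\psi^*(\varphi^*\nu-\nu)\\&=-\psi^*\tau\wedge dh'+h'\,d\psi^*\tau\;=\;d(h'\,\psi^*\tau).\end{aligned}$$
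Integrating gives $\chi(\varphi\circ\psi)=\chi(\varphi)+\chi(\psi)$.

*Its derivative is $m|_{\mathfrak h}$.* Take a smooth path in $H$ leaving the identity with velocity $u$, and choose $\tau$ and $h$ to vanish at $t=0$. Differentiating (5) at $t=0$ gives
$$d\dot\tau=L_u\nu=d(\alpha_u+i_u\nu),\qquad\dot h=\beta(u).$$
So $\dot\tau-\alpha_u-i_u\nu$ is exact, and
$$\dot\chi=\int_\Sigma\alpha_u\wedge\beta+\int_\Sigma\big(i_u\nu\wedge\beta+\beta(u)\,\nu\big)=\langle m,u\rangle+\int_\Sigma i_u(\nu\wedge\beta).$$
The last term vanishes, because $u$ is tangent to $\Sigma$ and a 3-form on a surface is zero. ∎

This completes the proof of the theorem.

## 6. These are the objects constructed in [1]

Assume, as in [1, §§4–5], that $\beta$ has no zeros and has period group $\ell\mathbb Z$.

**The bundle.** In [1] one takes pairs $(\Sigma,b)$, where $b:\Sigma\to\mathbb R/\ell\mathbb Z$ is a primitive of $\beta_\Sigma$ of a fixed diffeomorphism type. All primitives occur, since the flow of a vector field $w$ with $\beta_\Sigma(w)=1$ adds any constant to $b$. One then divides by the kernel of multiplication by $a$, which is a surjection $\mathbb R/\ell\mathbb Z\to\mathbb T$. So $b\mapsto ab$ identifies that bundle with $\mathcal P$. Its connection is defined by pulling back to $\int_SF^*\nu\wedge\beta$ on $\mathcal E$, and this is our $\Theta$ with $c=0$.

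**The character.** Let $\varphi_t$ be the flow of a time-dependent $u_t\in\mathfrak h$. Let $D_z$ be a 2-chain bounded by the vortex line $b^{-1}(z)$. By (C), Fubini's theorem and Stokes' theorem,
$$\tfrac d{dt}\chi(\varphi_t)=\langle m,\varphi_t^*u_t\rangle=\int_\Sigma\varphi_t^*\alpha_{u_t}\wedge\beta_\Sigma=\int_0^\ell\Big(\int_{D_z}\varphi_t^*i_{u_t}\mu\Big)dz .$$
So $\chi(\varphi_1)$ is the volume swept out by $D_z$, integrated over $z$, modulo $2\pi$. This is the formula of [1, Theorem 5.4].

## Appendix. A correction concerning stationary sheets

This appendix is independent of the proof above. It explains why one further statement of [1] is not reproved.

For the total length Hamiltonian, [1, Prop. 3.4] gives the vector field $(k_g,-d(k_n|\beta_\Sigma|))$. Here $k_g$ and $k_n$ are the geodesic and normal curvatures of the vortex lines. Theorem 3.9 of [1] asserts that this field vanishes at no rotation invariant sheet. That assertion is false. The following example was suggested by the pressure surfaces of Gavrilov's steady Euler flow [13].

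**Proposition.** *For all $a,\ell>0$ there is a torus of revolution enclosing volume $a$, with a rotation invariant, nowhere zero, closed 1-form $\beta$ of period group $\ell\mathbb Z$, such that $k_g=0$ and $k_n|\beta|$ is constant.*

*Proof.* For $r,R>1$ put $w(r)=\sqrt{1-r^{-2}}$ and $g(r)=(r^2-R^2)/w(r)$. Then $ww'=r^{-3}$, and
$$g(R)=0,\qquad g'(R)>0,\qquad g''(R)=2(1-3R^{-2})/w(R)^3 .$$
Let $q$ be the local inverse of $g$ with $q(0)=R$. For small $\varepsilon>0$ consider the plane curve
$$r(t)=q(\varepsilon\sin t),\qquad z(t)=\int_0^t\varepsilon\,q'(\varepsilon\sin y)\sin y\,dy .$$
It has arc length $ds=\varepsilon q'(\varepsilon\sin t)\,dt$ and unit tangent $(\cos t,\sin t)$.

The function $z(2\pi)/\varepsilon^2$ of $(\varepsilon,R)$ extends smoothly to $\varepsilon=0$, with value $\pi q''(0)=-\pi g''(R)/g'(R)^3$. This value has a simple zero at $R=\sqrt3$. The implicit function theorem gives a smooth $R(\varepsilon)$ for which the curve closes. Its tangent turns monotonically through $2\pi$, so it is simple and convex.

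Rotating the curve about the $z$-axis gives an embedded torus with metric $ds^2+r^2d\theta^2$. Put
$$\beta=d\theta-\frac{ds}{r^2w},\qquad T=w\,\partial_s+r^{-2}\partial_\theta .$$
Then $\beta$ is closed, $|\beta|=1/(rw)$, and $T$ is a unit field spanning $\ker\beta$. The dual form $T^\flat=w\,ds+d\theta$ is closed, so the vortex lines are geodesics.

For the inner normal, the principal curvatures are $dt/ds=g'/\varepsilon$ and $(\sin t)/r=g/(\varepsilon r)$. By Euler's formula,
$$\varepsilon k_n=w^2g'+r^{-3}g=w\,(wg)'=2rw .$$
Hence $k_n|\beta|=2/\varepsilon$ is constant.

The periods of $\beta$ are generated by $2\pi$ and $L(\varepsilon)=\oint ds/(r^2w)$. The function $L$ is positive and continuous, and tends to $0$ with $\varepsilon$. Choose $\varepsilon$ with $L=2\pi/N$ for a large integer $N$, so that the period group is discrete. Dilating the torus and multiplying $\beta$ by a constant gives any prescribed $a$ and $\ell$. ∎
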